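\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\ua}{{\underline{\alpha}}}
\newcommand{\ub}{{\underline{\beta}}}
\newcommand{\ug}{{\underline{\gamma}}}
\newcommand{\KL}{D_{\rm KL}}

\begin{document}

\title[A direct proof of multivariate majorization in large samples]{A direct proof of multivariate majorization\\ in large samples}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and elementary proof of Haapasalo's theorem that strict inequalities between multivariate R\'enyi divergences imply large-sample and catalytic majorization of finite statistical experiments with bounded likelihood ratios. The known proof rests on Fritz's {\it Vergleichsstellensatz} and on a classification of the monotone homomorphisms and derivations of a preordered semiring. We use neither, and construct the Markov kernel instead. The samples are sorted into a bounded number of cells according to their log-likelihood ratios. One exponential tilting inequality, applied twice, gives an approximate kernel, and a linear contraction makes it exact. The proof is the same for finite and for arbitrary measurable sample spaces.
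\end{abstract}

\maketitle

\section{Introduction}

A {\it finite statistical experiment} is a tuple $P=\big(p^{(1)},\ldots,p^{(d)}\big)$ of probability measures on a common sample space, one for each of $d$ hypotheses. Following Blackwell \cite{Blackwell53}, one regards $P$ as at least as informative as $Q=\big(q^{(1)},\ldots,q^{(d)}\big)$ when a single Markov kernel $T$ satisfies $Tp^{(k)}=q^{(k)}$ for every $k$. We then write $P\succeq Q$ and say that $P$ {\it majorizes} $Q$.

Running two experiments independently gives the product $P\boxtimes Q:=\big(p^{(k)}\otimes q^{(k)}\big)_{k=1}^d$, and with it two weaker comparisons. Majorization {\it in large samples} asks that $P^{\boxtimes n}\succeq Q^{\boxtimes n}$ for all large $n$. {\it Catalytic} majorization asks that $P\boxtimes R\succeq Q\boxtimes R$ for some auxiliary experiment $R$.

For $d=2$ and bounded likelihood ratios, Mu, Pomatto, Strack, and Tamuz \cite{MPST} showed by large deviation methods that strict inequalities between the R\'enyi divergences, including those of order $\infty$, imply majorization in large samples. Their argument uses a description of $\succeq$ by stochastic dominance on the real line, which is particular to two hypotheses. For general $d$, the corresponding result involves the {\it multivariate R\'enyi divergences} and their limits. It was proved for finite sample spaces by Farooq, Fritz, Haapasalo, and Tomamichel \cite{FFHT}, and for standard Borel sample spaces by Haapasalo \cite[Theorem 10]{Haapasalo}. The weaker set of conditions proposed in \cite{MPST} does not suffice when $d=3$ \cite{Balsubramani,Liu}.

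The proof in \cite{Haapasalo} has three layers. The {\it Vergleichsstellensatz} \cite[Theorem 8.6]{FritzII}, which builds on the theory developed in \cite{FritzI,FritzII}, reduces the problem to finding all monotone homomorphisms and derivations of a semiring of experiments. These maps are classified for finite sample spaces in \cite{FFHT}. Approximation arguments then carry each part of the classification over to general sample spaces. We know of no earlier proof for $d\geq3$, even on finite sample spaces, that avoids the {\it Vergleichsstellensatz}.

Here we prove the whole of \cite[Theorem 10]{Haapasalo}, restated below as Theorem \ref{thm:main}, without any of these layers. Beyond basic analysis and measure theory, we use only the inequalities of Jensen and Hoeffding and the contraction principle. The idea is as follows. Rounding the average log-likelihood ratios sorts the samples of $P^{\boxtimes n}$ into a bounded number of cells, of which $d$ are typical, one for each hypothesis. The divergences of order below one show that the atypical cells can be sent to outputs where they are negligible under every hypothesis. Those of order at least one show that the $k$th target distribution can be produced under hypothesis $k$ with a negligible effect under the other hypotheses. Superposing these operations gives a kernel that is correct up to small {\it relative} errors, and such errors can be removed without losing positivity.

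Several ingredients have precedents. Lemma \ref{lemma:tilt} is proved by the classical change of measure of Cram\'er and Chernoff \cite{Chernoff}. It is a non-asymptotic form of the lower bound on the error of hypothesis exclusion due to Mishra, Nussbaum, and Wilde \cite{MNW}. Treating the divergences as a compact family of normalized cumulant generating functions, and using them to compare tails of sums, follows \cite{MPST,FritzWalks}; see also the paths of parameters in \cite{Haapasalo}. Inverting a nearly diagonal matrix to obtain exact majorization appears, for a fixed target, in \cite[Lemma 12]{FFHT}, and the normalization of a kernel by linear independence appears there and in \cite[Theorem 2]{Liu}. The catalyst is the standard one of \cite{Duan}, and the converse is the usual data processing argument. Our contribution is the criterion of Proposition \ref{prop:criterion} and the cell construction that verifies it for a target growing with $n$.

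Section \ref{sec:background} fixes notation and proves two preliminary lemmas. Section \ref{sec:kernel} contains the criterion and the two estimates on cells. These are combined in Section \ref{sec:main}, and Section \ref{sec:concl} concludes.

\section{Background}\label{sec:background}

The following conventions are in force throughout.
\begin{itemize}
\item We fix $d\geq2$; for $d=1$ any two experiments majorize each other. The indices $j,k,\ell$ range over $\{1,\ldots,d\}$.
\item Logarithms are natural, and $\chi_F$ is the indicator function of a set $F$.
\item For a probability measure $\mu$ we write $\mu_n:=\mu^{\otimes n}$. For a function $Z$ on its sample space we write $\bar Z(x_1,\ldots,x_n):=\frac1n\big(Z(x_1)+\cdots+Z(x_n)\big)$.
\end{itemize}

\subsection{Experiments and multivariate R\'enyi divergences}

An experiment is {\it regular} if its measures are mutually absolutely continuous with essentially bounded Radon--Nikod\'ym derivatives. Let $\mc P^d$ be the class of regular experiments, on arbitrary measurable spaces.

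Let $P,Q\in\mc P^d$ have sample spaces $(X,\mc A)$ and $(Y,\mc B)$. Choose versions $f^{(k)}$ of $dp^{(k)}/dp^{(d)}$ and $g^{(k)}$ of $dq^{(k)}/dq^{(d)}$ that are everywhere bounded and bounded away from zero, with $f^{(d)}=1$ and $g^{(d)}=1$. Put
$$
\xi_{k\ell}:=\log\frac{f^{(k)}}{f^{(\ell)}},\qquad \eta_{k\ell}:=\log\frac{g^{(k)}}{g^{(\ell)}},
$$
and fix $M$ such that all $|\xi_{k\ell}|$ and $|\eta_{k\ell}|$ are everywhere less than $M$. With $g_n^{(k)}:=\big(g^{(k)}\big)^{\otimes n}$, the likelihood ratios of the product experiments are
\begin{equation}\label{eq:ratios}
\frac{dp_n^{(\ell)}}{dp_n^{(k)}}=e^{-n\bar\xi_{k\ell}},\qquad \frac{g_n^{(\ell)}}{g_n^{(k)}}=e^{-n\bar\eta_{k\ell}}.
\end{equation}

We recall the divergences of \cite{FFHT,Haapasalo}. For $\ua\in\R^d$ with entries summing to $1$, let
\begin{equation}\label{eq:Phi}
\Phi_\ua(P):=\int_X\prod_\ell\big(f^{(\ell)}\big)^{\alpha_\ell}\,dp^{(d)}=\E_{p^{(k)}}\Big[\exp\Big(-\sum_{\ell\neq k}\alpha_\ell\xi_{k\ell}\Big)\Big],
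\end{equation}
where the second expression is valid for every $k$. Among these vectors, $A_+$ consists of those with all entries in $[0,1)$, and $A_-$ of those with one entry above $1$ and all others non-positive. Let $B$ be the set of $\ub\in\R^d$ with entries summing to $0$, one entry $\beta_k$ equal to $1$, and all others non-positive. For $\ua\in A_+\cup A_-$ and $\ub\in B$, the {\it temperate} and {\it tropical} divergences are
$$
D_\ua(P):=\frac{\log\Phi_\ua(P)}{\max_\ell\alpha_\ell-1},\qquad D^\T_\ub(P):=\operatorname{ess\,sup}\Big(-\sum_{\ell\neq k}\beta_\ell\xi_{k\ell}\Big).
$$
We also have $\KL\big(p^{(k)}\big\|p^{(\ell)}\big)=\E_{p^{(k)}}[\xi_{k\ell}]\geq0$. The hypotheses of the theorem are
\begin{align}
D_\ua(P)&>D_\ua(Q)&&\text{for all }\ua\in A_+\cup A_-,\label{eq:temp}\\
D^\T_\ub(P)&>D^\T_\ub(Q)&&\text{for all }\ub\in B,\label{eq:trop}\\
\KL\big(p^{(k)}\big\|p^{(\ell)}\big)&>\KL\big(q^{(k)}\big\|q^{(\ell)}\big)&&\text{for all }k\neq\ell.\label{eq:KL}
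\end{align}

All these quantities belong to one family. For an index $k$ and a probability vector $\ug=(\gamma_\ell)_{\ell\neq k}$, write $\ug\cdot\xi_k:=\sum_{\ell\neq k}\gamma_\ell\xi_{k\ell}$ and
$$
D_{k,\ug,s}(P):=\frac1s\log\E_{p^{(k)}}\big[e^{s\,\ug\cdot\xi_k}\big],\qquad s\in[1/d-1,\infty].
$$
The values at $s=0$ and $s=\infty$ are defined by continuity. They are the mean and the essential supremum of $\ug\cdot\xi_k$. Thus $s=0$ gives the convex combinations $\sum_{\ell\neq k}\gamma_\ell\KL\big(p^{(k)}\big\|p^{(\ell)}\big)$, and $s=\infty$ gives exactly the tropical divergences. For any other $s$, set $\alpha_k=1+s$ and $\alpha_\ell=-s\gamma_\ell$ for $\ell\neq k$. Then $\ua\in A_+\cup A_-$, and $D_{k,\ug,s}=s^{-1}\log\Phi_\ua$ is a positive multiple of $D_\ua$. Conversely, every $D_\ua$ equals some $D_{k,\ug,s}$, with $k$ the index of a largest entry of $\ua$.

\begin{lemma}\label{lemma:gap}
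If \eqref{eq:temp}--\eqref{eq:KL} hold, there is $\delta>0$ such that
\begin{equation}\label{eq:gap}
D_{k,\ug,s}(P)\geq D_{k,\ug,s}(Q)+5\delta\qquad\text{for all }k,\ \ug,\text{ and }s\in[1/d-1,\infty].
\end{equation}
\end{lemma}

\begin{proof}
By the preceding paragraph, $D_{k,\ug,s}(P)-D_{k,\ug,s}(Q)$ is everywhere positive. Both terms are continuous in $s$. Replacing $\ug$ by $\ug'$ changes each by at most $M\|\ug-\ug'\|_1$, for every $s$. The difference is therefore jointly continuous in $(\ug,s)$, and it has a positive minimum by compactness.
\end{proof}

\subsection{Two estimates for independent samples}

Hoeffding's inequality \cite{Hoeffding} states that, if a measurable function $Z$ takes values in an interval of length $b$, then
$$
\mu_n\big(|\bar Z-\E_\mu[Z]|\geq t\big)\leq2e^{-2nt^2/b^2}\qquad\text{for all }t>0.
$$
The only lower bound we need is the following.

\begin{lemma}\label{lemma:tilt}
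Let $\mu$ be a probability measure, and let $Z_1,\ldots,Z_d$ be measurable functions, each with values in some interval of length $b$. There is a probability vector $\ua$ such that, for all $n\in\N$,
$$
\E_{\mu_n}\Big[\min_\ell e^{n\bar Z_\ell}\Big]\geq e^{n\Lambda-db\sqrt n},\qquad\text{where}\quad\Lambda:=\log\E_\mu\big[e^{\sum_\ell\alpha_\ell Z_\ell}\big].
$$
\end{lemma}

\begin{proof}
Choose the probability vector $\ua$ to minimize $\Lambda$. Put $W:=\sum_\ell\alpha_\ell Z_\ell$, and let $\rho$ be the probability measure $e^{W-\Lambda}\mu$. The derivative of $\Lambda$ at $\ua$ in the direction of the $\ell$th vertex of the simplex is $\E_\rho[Z_\ell-W]$, so this number is non-negative. Moreover, $Z_\ell-W$ takes values in an interval of length $2b$, so its variance is at most $b^2$. Under $\rho_n$, the variable $V_\ell:=n(\bar Z_\ell-\bar W)$ thus has non-negative mean and variance at most $nb^2$. Hence
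$$
\E_{\rho_n}\Big[\min_\ell V_\ell\Big]\geq-\sum_\ell\E_{\rho_n}\big|V_\ell-\E_{\rho_n}[V_\ell]\big|\geq-db\sqrt n.
$$
The left-hand side in the lemma equals $e^{n\Lambda}\,\E_{\rho_n}\big[e^{\min_\ell V_\ell}\big]$, and Jensen's inequality finishes the proof.
\end{proof}

\section{The majorizing kernel}\label{sec:kernel}

We first give a sufficient condition for an experiment with finitely many outcomes to majorize $Q$. In it, the map $\varphi_k$ names the outcome from which $y\in Y$ is to be produced under hypothesis $k$, and the density $\tau_i$ says where the unused part of outcome $i$ is sent. Condition \eqref{eq:side} bounds the side effects of these operations, and condition \eqref{eq:load} bounds how much of outcome $i$ is used.

\begin{proposition}\label{prop:criterion}
Let $U=\big(u^{(1)},\ldots,u^{(d)}\big)$ consist of strictly positive probability vectors on a finite set $I=I_0\sqcup J$, where $|I_0|=d$ and the matrix $\big(u^{(k)}(i)\big)_{k,\,i\in I_0}$ is invertible. Let $Q\in\mc P^d$. Suppose there are probability densities $\tau_i$, $i\in J$, with respect to $q^{(d)}$, and measurable maps $\varphi_1,\ldots,\varphi_d:Y\to I$, such that
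\begin{equation}\label{eq:side}
\sum_{i\in J}u^{(\ell)}(i)\,\tau_i(y)+\sum_{k\neq\ell}\frac{u^{(\ell)}(\varphi_k(y))}{u^{(k)}(\varphi_k(y))}\,g^{(k)}(y)\leq\frac12\,g^{(\ell)}(y)
\end{equation}
for all $\ell$ and $y\in Y$, and
\begin{equation}\label{eq:load}
\sum_k\frac{q^{(k)}(\varphi_k=i)}{u^{(k)}(i)}\leq\frac12
\end{equation}
for all $i\in J$. Then $U\succeq Q$.
\end{proposition}

\begin{proof}
We look for a kernel $T(dy|i)=t_i(y)\,q^{(d)}(dy)$ of the form
$$
t_i=\lambda_i\tau_i+\sum_k h_k\,\chi_{\{\varphi_k=i\}}\,\frac{g^{(k)}}{u^{(k)}(i)},\qquad i\in I,
$$
where the first term is omitted for $i\in I_0$. The unknowns are numbers $\lambda_i\in[0,1]$, $i\in J$, and measurable functions $h_k:Y\to[0,1]$. The requirements that $\sum_iu^{(\ell)}(i)t_i=g^{(\ell)}$ for every $\ell$, and that $\int t_i\,dq^{(d)}=1$ for every $i\in J$, read
\begin{align*}
h_\ell+\frac1{g^{(\ell)}}\bigg(\sum_{i\in J}\lambda_i\,u^{(\ell)}(i)\,\tau_i+\sum_{k\neq\ell}h_k\,\frac{u^{(\ell)}\circ\varphi_k}{u^{(k)}\circ\varphi_k}\,g^{(k)}\bigg)&=1,\\
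\lambda_i+\sum_k\frac1{u^{(k)}(i)}\int_{\{\varphi_k=i\}}h_k\,dq^{(k)}&=1.
\end{align*}
View $z=(\lambda,h_1,\ldots,h_d)$ as one function on the disjoint union of $J$ and $d$ copies of $Y$. The system is then $z+Lz=1$, where $L$ is linear and preserves non-negativity. Conditions \eqref{eq:side} and \eqref{eq:load} say precisely that $L1\leq\frac12$. So $z\mapsto1-Lz$ maps the set of measurable $[0,1]$-valued functions into itself and is a contraction for the supremum norm. Its fixed point solves the system and gives $t_i\geq0$.

It remains to check that $m_i:=\int t_i\,dq^{(d)}$ equals $1$ for $i\in I_0$ as well. Integrating $\sum_iu^{(\ell)}(i)t_i=g^{(\ell)}$ gives $\sum_iu^{(\ell)}(i)m_i=1=\sum_iu^{(\ell)}(i)$. The terms with $i\in J$ cancel, leaving $\sum_{i\in I_0}u^{(\ell)}(i)(m_i-1)=0$ for every $\ell$. By invertibility, $m_i=1$ on $I_0$. Thus $T$ is a Markov kernel with $Tu^{(\ell)}=q^{(\ell)}$ for all $\ell$.
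\end{proof}

\subsection{The cells of the product experiments}\label{subsec:cells}

For the rest of this section, assume \eqref{eq:temp}--\eqref{eq:KL} and fix $\delta$ as in Lemma \ref{lemma:gap}. Independently of $n$, partition $[-M,M]$ into finitely many intervals of length at most $\delta$, in such a way that none of the means $\E_{p^{(j)}}[\xi_{k\ell}]$ and $\E_{q^{(j)}}[\eta_{k\ell}]$ is an endpoint.

Partition $X^n$ according to the intervals in which the values $\bar\xi_{k\ell}$, $k\neq\ell$, lie. Partition $Y^n$ in the same way using the $\bar\eta_{k\ell}$. We delete the null parts from the sample spaces, which does not affect majorization, and call the remaining parts {\it cells}. Each of the two spaces has at most $N$ cells, with $N$ independent of $n$.

Let $C_j\subseteq X^n$ be the set on which every $\bar\xi_{k\ell}$ lies in the same interval as $\E_{p^{(j)}}[\xi_{k\ell}]$, and define $G_j\subseteq Y^n$ likewise from $q^{(j)}$. By Hoeffding's inequality and a union bound, there is $c>0$ such that
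\begin{equation}\label{eq:typical}
p_n^{(j)}(C_j)\geq1-e^{-cn},\qquad q_n^{(j)}(G_j)\geq1-e^{-cn}
\end{equation}
for all $j$ and all large $n$. We consider only such $n$. The cells $C_1,\ldots,C_d$ are distinct, because for $k\neq\ell$ we have $\E_{p^{(k)}}[\xi_{k\ell}]\geq5\delta$ by \eqref{eq:gap} at $s=0$, whereas $\E_{p^{(\ell)}}[\xi_{k\ell}]\leq0$. The other cells of $X^n$ are called {\it atypical}. The cells $G_1,\ldots,G_d$ need not be distinct.

Finally, put $\theta:=\delta/(M+\delta)$. For all real $r$ and $s$,
\begin{equation}\label{eq:theta}
\max\{\delta s,\,r-Ms\}\geq(1-\theta)\delta s+\theta(r-Ms)=\theta r.
\end{equation}

The next two propositions provide the densities $\tau_i$ and the maps $\varphi_k$, respectively.

\begin{proposition}\label{prop:absorb}
Let $\varepsilon>0$. For all sufficiently large $n$, every atypical cell $C$ admits a probability density $\tau_C$ with respect to $q_n^{(d)}$ such that
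$$
p_n^{(\ell)}(C)\,\tau_C\leq\varepsilon\,g_n^{(\ell)}\qquad\text{for all }\ell.
$$
\end{proposition}

\begin{proof}
Put $w_\ell:=p_n^{(\ell)}(C)$, so that $0<w_\ell\leq e^{-cn}$ by \eqref{eq:typical}. We take
$$
\tau_C:=\frac1K\min_\ell\frac{g_n^{(\ell)}}{w_\ell},\qquad K:=\int\min_\ell\frac{g_n^{(\ell)}}{w_\ell}\,dq_n^{(d)},
$$
and must show that $K\geq1/\varepsilon$. Lemma \ref{lemma:tilt}, with $\mu=q^{(d)}$ and $Z_\ell=\log g^{(\ell)}-\frac1n\log w_\ell$, gives a probability vector $\ua$ such that
$$
K\geq e^{n\Lambda-2dM\sqrt n},\qquad\Lambda=\log\Phi_\ua(Q)-\frac1n\sum_\ell\alpha_\ell\log w_\ell.
$$
Let $\alpha_k$ be a largest entry of $\ua$, and put $t:=1-\alpha_k\in[0,1-1/d]$. By \eqref{eq:Phi} we have $\Phi_\ua(Q)\geq e^{-Mt}$, so $\Lambda\geq c-Mt$.

For a second bound, note from \eqref{eq:ratios} that $w_\ell/w_k$ is the $p_n^{(k)}$-average of $e^{-n\bar\xi_{k\ell}}$ over $C$. Since $\bar\xi_{k\ell}$ varies by at most $\delta$ on $C$, we have $e^{-n\bar\xi_{k\ell}}\geq e^{-n\delta}w_\ell/w_k$ there. Therefore
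$$
\Phi_\ua(P)^n\geq\int_C\prod_{\ell\neq k}e^{-n\alpha_\ell\bar\xi_{k\ell}}\,dp_n^{(k)}\geq e^{-n\delta t}\prod_\ell w_\ell^{\alpha_\ell}.
$$
Also $\log\Phi_\ua(Q)\geq\log\Phi_\ua(P)+5\delta t$. This is trivial for $t=0$, and otherwise it is \eqref{eq:gap} with $s=-t$ and $\gamma_\ell=\alpha_\ell/t$. Together these give $\Lambda\geq4\delta t\geq\delta t$.

By \eqref{eq:theta}, the two bounds imply $\Lambda\geq\theta c$. Hence $K\geq e^{\theta cn-2dM\sqrt n}$, which tends to infinity and does not depend on $C$.
\end{proof}

\begin{proposition}\label{prop:supply}
Let $\varepsilon>0$. For all sufficiently large $n$, every index $k$ and every cell $G\subseteq Y^n$ admit a cell $C=C(k,G)\subseteq X^n$ such that
\begin{itemize}
\item[(i)] $\bar\xi_{k\ell}(x)\geq\bar\eta_{k\ell}(y)+\delta$ for all $x\in C$, $y\in G$, and $\ell\neq k$, and
\item[(ii)] $q_n^{(k)}(G)\leq\varepsilon\,p_n^{(k)}(C)$ if $C$ is atypical.
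\end{itemize}
\end{proposition}

\begin{proof}
If $G=G_k$, take $C=C_k$. Then (ii) is vacuous. On these cells, $\bar\xi_{k\ell}$ and $\bar\eta_{k\ell}$ are within $\delta$ of $\KL\big(p^{(k)}\big\|p^{(\ell)}\big)$ and $\KL\big(q^{(k)}\big\|q^{(\ell)}\big)$, respectively, so (i) follows from \eqref{eq:gap} at $s=0$.

Now let $G\neq G_k$, and write $q_n^{(k)}(G)=e^{-nr}$. By \eqref{eq:typical}, $r\geq c$. For $\ell\neq k$, choose $a_\ell\in[-M,M]$ with $a_\ell\leq\bar\eta_{k\ell}\leq a_\ell+\delta$ on $G$, and set
$$
H:=\big\{x\in X^n\,\big|\,\bar\xi_{k\ell}(x)\geq a_\ell+3\delta\text{ for all }\ell\neq k\big\}.
$$
Every cell that meets $H$ satisfies (i). As there are at most $N$ cells, it suffices to show that $p_n^{(k)}(H)\geq(N/\varepsilon)\,q_n^{(k)}(G)$.

Apply Lemma \ref{lemma:tilt} with $\mu=p^{(k)}$, $b=2Mr/\delta$, and
$$
Z_k:=0,\qquad Z_\ell:=\frac r\delta\,(\xi_{k\ell}-a_\ell-4\delta)\quad(\ell\neq k).
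$$
The function $\min_\ell e^{n\bar Z_\ell}$ is at most $1$ everywhere, and at most $e^{-nr}$ outside $H$. Every convex combination of the $Z_\ell$ has the form $s\big(\ug\cdot(\xi_k-a)-4\delta\big)$, with $s\geq0$ and $\ug$ a probability vector. For some such $s$ and $\ug$ we therefore have
\begin{equation}\label{eq:H}
p_n^{(k)}(H)+e^{-nr}\geq e^{n\Lambda-2dMr\sqrt n/\delta},
\end{equation}
where
$$
\Lambda=\log\E_{p^{(k)}}\big[e^{s\,\ug\cdot(\xi_k-a)}\big]-4\delta s\geq\Lambda'+\delta s,\qquad\Lambda':=\log\E_{q^{(k)}}\big[e^{s\,\ug\cdot(\eta_k-a)}\big].
$$
The last inequality is \eqref{eq:gap} multiplied by $s$.

Since $\bar\eta_{k\ell}\geq a_\ell$ on $G$, we have
$$
e^{n\Lambda'}=\E_{q_n^{(k)}}\big[e^{ns\,\ug\cdot(\bar\eta_k-a)}\big]\geq q_n^{(k)}(G),
$$
that is, $\Lambda'\geq-r$. Since $\E_{q^{(k)}}[\eta_{k\ell}]\geq0$ and $a_\ell\leq M$, Jensen's inequality also gives $\Lambda'\geq-Ms$. Hence $\Lambda+r\geq\max\{\delta s,\,r-Ms\}\geq\theta r$ by \eqref{eq:theta}. Multiplying \eqref{eq:H} by $e^{nr}$ now yields
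$$
\frac{p_n^{(k)}(H)}{q_n^{(k)}(G)}+1\geq\exp\Big(r\big(\theta n-2dM\sqrt n/\delta\big)\Big).
$$
As $r\geq c$, the right-hand side exceeds $1+N/\varepsilon$ for all $n$ beyond a threshold that does not depend on $k$ or $G$.
\end{proof}

\section{Large-sample and catalytic majorization}\label{sec:main}

We can now prove the theorem. In its statement, $\bigoplus$ denotes the sum of measures placed on the disjoint union of their sample spaces.

\begin{theorem}[{\cite[Theorem 10]{Haapasalo}}]\label{thm:main}
Let $P,Q\in\mc P^d$ satisfy \eqref{eq:temp}, \eqref{eq:trop}, and \eqref{eq:KL}. Then, for all sufficiently large $n\in\N$,
\begin{itemize}
\item[(a)] $P^{\boxtimes n}\succeq Q^{\boxtimes n}$, and
\item[(b)] $P\boxtimes R\succeq Q\boxtimes R$, where $R\in\mc P^d$ is given by
$$
r^{(k)}=\frac1{n+1}\bigoplus_{m=0}^n\big(p^{(k)}\big)^{\otimes(n-m)}\otimes\big(q^{(k)}\big)^{\otimes m}.
$$
\end{itemize}
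Conversely, let $P,Q\in\mc P^d$ satisfy $P^{\boxtimes n}\succeq Q^{\boxtimes n}$ for some $n\in\N$, or $P\boxtimes R\succeq Q\boxtimes R$ for some $R\in\mc P^d$. Then \eqref{eq:temp}, \eqref{eq:trop}, and \eqref{eq:KL} hold with $\geq$ in place of $>$.
\end{theorem}

\begin{proof}
(a) Let $I$ be the set of cells of $X^n$, with $I_0:=\{C_1,\ldots,C_d\}$ and $J$ the set of atypical cells. Put $u^{(k)}(C):=p_n^{(k)}(C)$. Reporting the cell of the sample shows that $P^{\boxtimes n}\succeq U$. We apply Proposition \ref{prop:criterion} to $U$ and $Q^{\boxtimes n}$.

By \eqref{eq:typical}, the matrix $\big(u^{(k)}(C_j)\big)_{k,j}$ tends to the identity. Take $n$ so large that this matrix is invertible, that $e^{-\delta n}\leq1/(2d)$, and that Propositions \ref{prop:absorb} and \ref{prop:supply} hold with $\varepsilon=1/(2dN)$. Use the densities $\tau_C$ of Proposition \ref{prop:absorb}, and set $\varphi_k(y):=C(k,G)$ for $y$ in the cell $G$. By \eqref{eq:ratios} and Proposition \ref{prop:supply}(i),
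$$
\frac{u^{(\ell)}(\varphi_k(y))}{u^{(k)}(\varphi_k(y))}\leq\sup_{x\in\varphi_k(y)}e^{-n\bar\xi_{k\ell}(x)}\leq e^{-\delta n}\,\frac{g_n^{(\ell)}(y)}{g_n^{(k)}(y)}\qquad(k\neq\ell).
$$
So the left-hand side of \eqref{eq:side} is at most
$$
\big(N\varepsilon+(d-1)e^{-\delta n}\big)\,g_n^{(\ell)}(y)\leq\tfrac12\,g_n^{(\ell)}(y).
$$
For an atypical cell $C$, the left-hand side of \eqref{eq:load} is the sum of $q_n^{(k)}(G)/p_n^{(k)}(C)$ over the pairs $(k,G)$ with $C(k,G)=C$. By Proposition \ref{prop:supply}(ii), this is at most $dN\varepsilon=\frac12$. Hence $P^{\boxtimes n}\succeq U\succeq Q^{\boxtimes n}$.

(b) The experiment $R$ is regular, as its log-likelihood ratios are bounded by $nM$ in absolute value. Put $W_m:=P^{\boxtimes(n+1-m)}\boxtimes Q^{\boxtimes m}$. Up to the order of coordinates, $P\boxtimes R$ is the equally weighted disjoint union of $W_0,\ldots,W_n$, and $Q\boxtimes R$ is that of $W_1,\ldots,W_{n+1}$. Leave $W_1,\ldots,W_n$ unchanged, and map $W_0$ to $W_{n+1}$ using (a).

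For the converse, recall that every quantity in \eqref{eq:temp}--\eqref{eq:KL} is of the form $D_{k,\ug,s}$. These functions are finite on $\mc P^d$ and additive under $\boxtimes$, so it suffices to show that they are monotone under $\succeq$. Suppose that $P\succeq Q$ through a kernel $T$, and let $\pi(dx,dy):=p^{(k)}(dx)\,T(dy|x)$. For $F\in\mc B$, both $e^{-\xi_{k\ell}(x)}$ and $e^{-\eta_{k\ell}(y)}$ have $\pi$-integral $q^{(\ell)}(F)$ over $X\times F$. Therefore
$$
e^{-\eta_{k\ell}(y)}=\E_\pi\big[e^{-\xi_{k\ell}(x)}\,\big|\,y\big].
$$
Consider the function $z\mapsto\prod_{\ell\neq k}z_\ell^{-s\gamma_\ell}$ on $(0,\infty)^{d-1}$. For $s>0$ it is convex, being the exponential of a convex function. For $-1<s<0$ it is concave, being a weighted geometric mean of the $z_\ell$ and $1$. In both cases the conditional Jensen inequality gives $D_{k,\ug,s}(P)\geq D_{k,\ug,s}(Q)$. The cases $s=0$ and $s=\infty$ follow by taking limits.
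\end{proof}

\section{Conclusions}\label{sec:concl}

We have obtained the conditions of \cite{FFHT,Haapasalo} for large-sample and catalytic majorization from one tilting inequality and one linear fixed point equation. The proof also gives each hypothesis a concrete role. The inequalities over $A_+$ let the target absorb the atypical samples of the source (Proposition \ref{prop:absorb}). The inequalities over $A_-$ let the source supply the atypical samples of the target, and the Kullback--Leibler inequalities do the same for the typical ones (Proposition \ref{prop:supply}). The tropical inequalities serve only to keep the gap in \eqref{eq:gap} from closing as $s\to\infty$.

Two further facts can be read off from the construction. The sample spaces need not be standard Borel. Also, the kernel taking $P^{\boxtimes n}$ to $Q^{\boxtimes n}$ depends on the sample only through its cell, so it uses a number of bits of the sample that stays bounded as $n$ grows. Boundedness of the likelihood ratios is still used throughout, and we have not addressed the question raised in \cite{Haapasalo} of how far it can be relaxed.

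\end{document}
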